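\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Comment on Zipping and Markov Chains as Classifiers:\\
Error Exponents and a Square-Root Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact error exponent of Lempel--Ziv cross-parsing as a classifier
of Markov sources. For every pair of sources with positive transitions it is
strictly below that of the Markov chain classifier once the test length reaches
the square root of the training length. When the two lengths are proportional,
every classifier of LZ77 type has exponent zero.
\end{abstract}

\maketitle

In their dispute with Benedetto \emph{et al.}~\cite{BCL}, Khmelev and
Teahan~\cite{KT1,KT2} assert that each variant of Lempel--Ziv (LZ) compression
loses in classification to some variant of the Markov chain method. Their
evidence is experimental. We prove the assertion for Markov sources and the LZ77
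family, with one Markov chain classifier serving against all variants, and we
determine the size of the gap for cross-parsing.

Let the training texts have length $N$ and the test text length
$m=N^{\beta+o(1)}$. First, every classifier of LZ77 type has error exponent
$O(1-\beta)$, while the Markov chain classifier attains the Chernoff information
$C$ for all $\beta<1$ and keeps a positive exponent at $\beta=1$. Second, and
this is our main result, we give the exact exponent of the Ziv--Merhav
cross-parsing classifier for every $0<\beta<1$. Third, this exponent is below
$C$ for every pair of sources when $\beta\ge1/2$, and $1/2$ cannot be lowered.
And fourth, for $m$ proportional to $N$ the error probability of cross-parsing
is $\exp[-\Theta(N\ln\ln N/\ln^2N)]$. After some preparation we take these
points in turn.

Experiments comparing the two approaches appear in \cite{KPK,Goodman}, and the
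adaptation of LZ77 to a new source is studied in \cite{Puglisi}. The closest
rigorous work is that of Ziv and Merhav~\cite{ZM}. They introduced
cross-parsing, proved that it estimates cross entropy consistently for Markov
sources, and deduced a consistent classifier. Barnfield \emph{et
al.}~\cite{B1,B2,B3} extended consistency, for the estimator or a modification
of it, well beyond Markov sources. Large deviations of a single waiting time are
given in \cite{CR}. Error exponents with training data are known for other
tests, notably those built on empirical frequencies \cite{Ziv,Gutman,ZTM}. We
know of no earlier determination of the error exponent of cross-parsing. From
this literature we borrow the cutting of a text at a fixed information level
\cite{ZM,B1}, the cutting into shortest absent words \cite{B2}, and the
disjoint-block bound on waiting times \cite{Kont}.

To fix the framework, let $P\ne Q$ be stationary Markov chains of order $r\ge1$
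on a finite alphabet $A$, with all transition probabilities positive. The
training texts $X\sim P$, $Z\sim Q$ and the test text $Y\sim Q$ are independent.
We put $L=\ln N$ and assume $m=O(N)$ and $(\ln m)/L\to\beta\in(0,1]$. A
classifier computes a score $\Delta(y|x)$ and chooses the class with the smaller
score. Its error probability $p_N$ lies between
$\Pr\{\Delta(Y|X)<\Delta(Y|Z)\}$ and $\Pr\{\Delta(Y|X)\le\Delta(Y|Z)\}$. We bound
the former from below and the latter from above, so the rule for ties is
immaterial. The \emph{exponent} is the limit of $-m^{-1}\ln p_N$. Exchanging $P$
and $Q$ covers test texts drawn from $P$, and the smaller of the two exponents
is the \emph{overall exponent}.

Call a word \emph{$x$-admissible} if it is a single letter or occurs in $x$. Let
$c(y|x)$ be the least number of $x$-admissible words whose concatenation is $y$.
Subwords of admissible words are admissible, so the greedy parsing of \cite{ZM}
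attains this minimum. The \emph{cross-parsing classifier} has score $Lc(y|x)$.
The \emph{Markov chain classifier} has as its score minus the log-likelihood of
the transitions of $y$, under the order-$r$ transition probabilities estimated
from $x$ by adding one to each count.

Below, $R$ stands for either $P$ or $Q$, and $I_R(w)=-\ln R(w)$. The letter $K$
denotes positive constants that depend on $P,Q$ and may change from line to
line. Let $\mathcal T$ be the polytope of distributions on $A^{r+1}$ whose first
$r$ and last $r$ letters have the same law. The \emph{type} $\tau_w\in\mathcal T$
of a word is the distribution of its $(r+1)$-blocks, read cyclically. For
$\tau\in\mathcal T$ let $h(\tau)$ be the conditional entropy of the last letter
given the others, and put
\[
H_R(\tau)=-\sum\tau(v_0\dots v_r)\ln R(v_r|v_0\dots v_{r-1}),\qquad
D(\tau)=H_Q(\tau)-h(\tau).
\]
We have $H_R\ge h$, with equality only at the $(r+1)$-block law $\tau_R$ of $R$.
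Write $h_Q=h(\tau_Q)$. The extreme points of $\mathcal T$ are the uniform laws
on simple cycles of the de Bruijn graph, and they have $h=0$. We use four
standard facts.

(M1) Appending a letter to $w$ raises $I_R(w)$ by an amount in $[1/K,K]$.

(M2) $|I_R(uv)-I_R(u)-I_R(v)|\le K$. Hence the law of a block, given any letters
outside it, is within a factor $K$ of $R$.

(M3) $|I_R(w)-|w|H_R(\tau_w)|\le K$. Words of length $n$ have at most $(n+1)^K$
types, and at most $Kne^{nh(\tau)}$ of them have type $\tau$.

(M4) Let $\tau$ be strictly positive, $\delta>0$ and $k$ large. The typical
$k$-words of the chain defined by $\tau$ form a set $\mathcal C$ with
$|\ln|\mathcal C|-kh(\tau)|\le\delta k$. Every concatenation $w$ of words of
$\mathcal C$ satisfies $|I_R(w)-|w|H_R(\tau)|\le\delta|w|$ for both $R=P,Q$.

We also recall the function
\[
G(\lambda)=\min_{\tau\in\mathcal T}\{(1-\lambda)H_Q+\lambda H_P-h\}.
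\]
It is minus the logarithm of the Perron root of the matrix with entries
$P(\cdot|\cdot)^\lambda Q(\cdot|\cdot)^{1-\lambda}$ \cite[Sec.~3.1]{DZ}. Thus
\begin{equation}\label{perron}
\sum_{|w|=n}P(w)^\lambda Q(w)^{1-\lambda}\le Ke^{-nG(\lambda)},\qquad 0\le\lambda\le1 .
\end{equation}
The function $G$ is concave and analytic, with $G(0)=G(1)=0<G(1/2)$. It therefore
has a unique maximizer $\lambda_*\in(0,1)$. The Chernoff information
$C=G(\lambda_*)$ is the best overall exponent when $P$ and $Q$ are known
\cite{DZ,Nat}.

One lemma describes how far a training text can depart from typical behaviour.
For a set $W$ of words, $R(W)$ denotes the probability that a sample from $R$
begins with a word of $W$.

\medskip\noindent\textbf{Lemma.} \emph{There is $K$ with the following
properties. Let $V\sim R$ have length $n$, and let the words of $W$ have length
at most $\ell\le n/2$.}

\emph{(a) The probability that no word of $W$ occurs in $V$ is at most
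$\exp[-nR(W)/(K\ell)]$. If $K\ell R(W)\le1$, it is at least $\exp[-KnR(W)]$.}

\emph{(b) If $j\ge KnR(W)$, the probability that words of $W$ occur at $j$ or
more positions is at most $\ell\,(KnR(W)/j)^{j/\ell}$.}

\emph{(c) Let $W$ be prefix-free with $R(w)\ge q$ for all $w\in W$. Let
$0<\mu\le1$ and $nq\ge K\ell\ln(6/\mu)$. Then the words of $W$ absent from $V$
have total probability less than $\mu$, except with probability
$\exp[-n\mu/(K\ell)]$.}

\medskip\noindent\emph{Proof.} Continue $V$ to an infinite sample. For the upper
bound in (a), apply (M2) to $\lfloor n/\ell\rfloor$ disjoint blocks. For the
lower bound we use the local lemma in the form of \cite{ES}. Suppose each of $n$
events has at most $d$ neighbours, and has probability at most $x(1-x)^d$ given
that any set of its non-neighbours fails. Then all fail with probability at
least $(1-x)^n$. Take the events ``a word of $W$ starts at $i$'', with neighbours
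at distance less than $\ell$. By (M2) the conditional probabilities are at most
$\pi=K R(W)$, and $x=2\pi$ works when $8\ell\pi\le1$.

In (b), some residue class modulo $\ell$ contains $j'=\lceil j/\ell\rceil$
occurrences. For a given class this has probability at most
$\binom{\lceil n/\ell\rceil}{j'}(KR(W))^{j'}$, which gives the claim.

In (c) we may assume $\mu\ge q$, since otherwise we can replace $\mu$ by $q$. If
the absent words have probability at least $\mu$, then so does a subset of at
most $\lceil\mu/q\rceil$ of them. As $|W|\le1/q$, there are at most
$(6/\mu)^{2\mu/q}$ such subsets. Apply (a) to each. \hfill$\square$\medskip

We begin with the first point, which needs a precise meaning for ``LZ77 type''.
Call a score \emph{copying} if for each fixed $t>0$, uniformly in $x$ and $y$,

(i) at most $e^{tm+o(m)}$ texts $y$ have $\Delta(y|x)\le tm$;

(ii) $\Delta(y|x)\le Lc(y|x)+o(m)$ whenever $Lc(y|x)\le tm$.

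\noindent Condition (i) holds for the length in nats of any uniquely decodable
code for $y$ given $x$. Condition (ii) says that the code does essentially as
well as one pointer per copied word. The cross-parsing score is copying, because
at most $\binom m{c-1}(N+|A|)^c$ texts have $c(y|x)=c$.

The score $\Lambda(xy)-\Lambda(x)$ of \cite{BCL} is also copying. Here $\Lambda$
is the length of a greedy LZ77 encoding with unbounded window, in which a phrase
of length $\ell$ has a prefix codeword of at most $L+O(\ln L+\ln\ell)$ nats.
Indeed, the parsing of $xy$ retains all phrases of $x$ but the last. The
remaining codewords form a prefix code for $y$ given $x$, of length
$\Delta+O(L)$, which gives (i). There are at most $c(y|x)+1$ of them, and
concavity of $\ln\ell$ gives (ii). Any uniquely decodable improvement of this
code, by better parsing, entropy coding or added statistical models, is again
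copying.

\medskip\noindent\textbf{Theorem 1.} \emph{Every copying score satisfies
\[
\limsup\,(-m^{-1}\ln p_N)\le(1-\beta)H_P(\tau_Q).
\]
For the Markov chain classifier, $\liminf(-m^{-1}\ln p_N)$ is positive, and it is
at least $C$ if $m=o(N)$. Hence this one classifier is exponentially better than
every copying score whenever $\beta>1-C/H_P(\tau_Q)$.}

\medskip\noindent\emph{Proof.} Fix $\theta\in(1-\beta,1)$. If $\beta=1$, take it
so small that $\theta m\le N/2$. Choose $\epsilon>0$ with
$1-\theta<(1-\epsilon)\beta$, and then a much smaller $\delta$. Take $\mathcal C$
from (M4) for $\tau_Q$. Let $\mathcal Y$ consist of the concatenations of
$\lfloor m/k\rfloor$ words of $\mathcal C$, with a fixed padding. By (i), for
every $z$ at least half of the texts $y\in\mathcal Y$ have
$\Delta(y|z)>m(h_Q-2\delta)$. These texts have total probability at least
$e^{-2\delta m-O(1)}$.

Given such a $y$, require that $X$ begin with the first
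$k\lfloor\theta m/k\rfloor$ letters of $y$, followed by a list of all
concatenations of words of $\mathcal C$ of one length
$(1-\epsilon)\beta L/h_Q+O(1)$. The list has length
$O(LN^{\beta(1-\epsilon/2)})=o(m)$. So the requirement has probability at least
$\exp[-\theta m(H_P(\tau_Q)+\delta)-o(m)]$. When it holds,
\[
Lc(y|X)\le\frac{(1-\theta)h_Q}{(1-\epsilon)\beta}\,m+o(m)<m(h_Q-3\delta),
\]
and by (ii) the classifier errs. Let $\delta\to0$ and then $\theta\to1-\beta$.

For the Markov chain classifier, all estimated transition probabilities are
within a factor $e^\delta$ of the true ones, except with probability
$e^{-\gamma N}$ for some $\gamma=\gamma(\delta)>0$ \cite[Sec.~3.1]{DZ}. In that
case an error forces $\ln[P(Y)/Q(Y)]\ge-2\delta m-K$. By (\ref{perron}) with
$\lambda=\lambda_*$, this has probability at most $Ke^{-m(C-2\delta)}$.
\hfill$\square$\medskip

We come to the second point. For $0<\beta<1$ define on $\mathcal T$
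\[
a(\tau)=\max\Big\{H_Q(\tau),\frac{D(\tau)}{1-\beta}\Big\},\qquad
b(\tau)=\min\Big\{H_P(\tau),\frac{h(\tau)}{\beta}\Big\},
\]
and put
\begin{equation}\label{E}
F(\lambda)=\min_{\tau\in\mathcal T}\big\{D(\tau)-\lambda\,[a(\tau)-b(\tau)]\big\},
\qquad E(\beta)=\max_{\lambda\ge0}F(\lambda).
\end{equation}
At an extreme point the expression in braces is $(1-\lambda/(1-\beta))H_Q$. So
$F(\lambda)\le0=F(0)$ for $\lambda\ge1-\beta$, and the maximum is attained in
$[0,1-\beta]$.

\medskip\noindent\textbf{Theorem 2.} \emph{For $0<\beta<1$ the cross-parsing
classifier satisfies $-m^{-1}\ln p_N\to E(\beta)$.}\medskip

With the first entries of $a$ and $b$ alone, (\ref{E}) would be Chernoff's
formula. The second entries arise because two accidents of the training texts
have probability $e^{-o(m)}$. The right text $Z$ may lack a set of words of total
probability $o(m/N)$. The wrong text $X$ may contain an arbitrary vocabulary of
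length $o(m)$. The proof shows that nothing else matters.

\medskip\noindent\emph{Proof of the lower bound on $p_N$.} The set
$\{(D(\tau),a(\tau)-b(\tau))\}$ is compact. It contains points with positive
second coordinate, namely those of the extreme points. By Lagrange duality with
Slater's condition, $E(\beta)$ is the least first coordinate on the part of its
convex hull where the second coordinate is nonnegative. So for any
$\epsilon_0>0$ there are finitely many $\tau_i$ and weights $\theta_i>0$ with sum
one such that
\begin{equation}\label{mix}
\sum\theta_iD(\tau_i)\le E(\beta)+\epsilon_0,\qquad
\sum\theta_i\,[a(\tau_i)-b(\tau_i)]>0 .
\end{equation}
By continuity we may take the $\tau_i$ strictly positive. Write $a_i,b_i$ for the
values at $\tau_i$. Choose a small $\epsilon$, then a much smaller $\delta$, and
take the sets $\mathcal C_i$ of (M4) with a common $k$. Let $\mathcal Y$ consist
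of the texts whose $i$th part is a concatenation of
$\lfloor\theta_im/k\rfloor$ words of $\mathcal C_i$, with a fixed padding at the
end. Then
\[
Q(\mathcal Y)\ge\exp[-m(E(\beta)+\epsilon_0+2\delta)-O(1)].
\]
Fix $y\in\mathcal Y$. All block lengths below are multiples of $k$.

Cut the $i$th part of $y$ into blocks of length $(1-\epsilon)L/b_i+O(1)$. If
$b_i=H_P(\tau_i)$, each block has $P$-probability at least $N^{-1+\epsilon/2}$.
Otherwise $b_i=h(\tau_i)/\beta$, and there are at most $N^{\beta(1-\epsilon/2)}$
possible blocks. With probability $e^{-o(m)}$ the text $X$ begins with a list of
all possible blocks of the second kind. Given this, its second half contains all
blocks of the first kind with probability $1-o(1)$, by (M2) and part (a) of the
Lemma. Then
\[
Lc(y|X)\le\frac m{1-\epsilon}\sum\theta_ib_i+o(m).
\]

Now cut the $i$th part into blocks of length $(1+\epsilon)L/a_i+O(1)$, and let
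$S$ be the set of all blocks so obtained. If $a_i=H_Q(\tau_i)$, each of the at
most $m$ blocks has $Q$-probability at most $N^{-1-\epsilon/2}$. Otherwise
$a_i=D(\tau_i)/(1-\beta)$, and all possible blocks together have $Q$-probability
at most $N^{-(1-\beta)(1+\epsilon/2)}$. So $NQ(S)=o(m)$. By part (a), $Z$
contains no word of $S$ with probability $e^{-o(m)}$. Every block then contains a
cut of the parsing, and
\[
Lc(y|Z)\ge\frac m{1+\epsilon}\sum\theta_ia_i-o(m).
\]
For small $\epsilon$, (\ref{mix}) gives $c(y|X)<c(y|Z)$. The estimates are
uniform in $y$, so $p_N\ge Q(\mathcal Y)e^{-o(m)}$. Let
$\delta,\epsilon_0\to0$.

\medskip\noindent\emph{Proof of the upper bound on $p_N$.} Fix $\lambda\ge0$ and
a small $\delta>0$. Constants in terms written $O(\delta m)$ will not depend on
$\delta$. Put $\ell_+=\lceil L/\delta\rceil$ and
$\ell_-=\lfloor(1-\beta)L/(2K)\rfloor$, with $K$ from (M1). Fix a constant
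$J>\ell_+/\ell_-+2$. A \emph{class} is the set of all concatenations of at most
$J$ words with prescribed lengths and types, of total length at most $\ell_+$.
There are $L^{O(1)}$ classes. By parts (c) and (b) of the Lemma, the following
hold except with probability $\exp(-N^{\beta+\delta/2})$, which is negligible on
the scale $m$.

(Z) For each $\ell\le\ell_+$, the words of length $\ell$ that are absent from $Z$
and have $Q(w)\ge N^{-1+\delta}$ have total probability less than
$N^{\beta-1+\delta}$.

(X) Each class $W$ contains at most $N^\delta\max\{N^\beta,NP(W)\}$ words that
are $X$-admissible.

Fix $x,z$ with these properties. By (Z), every word of length at most $\ell_-$
occurs in $z$. Let $c(y|x)\le c(y|z)$. The greedy parsing by $z$ cuts $y$ into
$c(y|z)=O(m/L)$ \emph{phrases}, all but the last of length at least $\ell_-$.
Call a phrase $u$ other than the last \emph{short} if $I_Q(u)<(1-2\delta)L$. Such
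a phrase, followed by its next letter, is one of the absent words in (Z). Hence
\begin{equation}\label{short}
\text{the possible short phrases of a given length have total probability at most }
N^{\beta-1+2\delta}.
\end{equation}
Next take the greedy parsing by $x$ and subdivide it into \emph{pieces} of length
at most $\ell_+$. The number $c'$ of pieces can be made to satisfy
\begin{equation}\label{pieces}
c'\le c(y|x)+m/\ell_+\le c(y|z)+\delta m/L .
\end{equation}
The two families of cuts together divide $y$ into $O(m/L)$ \emph{segments}, at
most $J$ in each piece. The \emph{skeleton} of $y$ records both families of cuts,
the type of every segment, and which phrases are short. There are
$\exp O(m\ln L/L)=e^{o(m)}$ skeletons. It therefore suffices to bound $Q(B)$,
where $B$ is the nonempty set of texts with $c(y|x)\le c(y|z)$ and a given
skeleton.

Let segment $j$ have length $n_j$ and type $\tau_j$. Draw a text uniformly from
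$B$, and let $e_j$ be the entropy of segment $j$ given all earlier letters. Put
$\eta_j=\min\{e_j/n_j,h(\tau_j)\}$. By (M3), $e_j=n_j\eta_j+O(\ln L)$. Errors of
order $\ln L$ per segment add up to $o(m)$. Since $\ln|B|=\sum e_j$, (M2) and
(M3) give
\begin{equation}\label{cost}
-\ln Q(B)=\sum_jn_j\,[H_Q(\tau_j)-\eta_j]+o(m).
\end{equation}
For $0\le\eta\le h(\tau)$ define
\[
\tilde a(\tau,\eta)=\max\Big\{H_Q,\frac{H_Q-\eta}{1-\beta}\Big\},\qquad
\tilde b(\tau,\eta)=\min\Big\{\eta+H_P-h,\frac\eta\beta\Big\},
\]
and write $\tilde a_j,\tilde b_j$ for the values at $(\tau_j,\eta_j)$. In the next
two paragraphs a primed sum runs over the segments of one phrase or piece, and
inequalities hold up to $O(\ln L)$ per segment.

Consider a phrase other than the last. If it is not short, then
$(1-2\delta)L\le\sum'n_jH_Q(\tau_j)$. If it is short, each of its values has
probability about $\exp[-\sum'n_jH_Q(\tau_j)]$, so (\ref{short}) bounds the
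number of values. Its conditional entropy $\sum'e_j$ is at most the logarithm of
that number. This gives $(1-\beta-2\delta)L\le\sum'n_j[H_Q(\tau_j)-\eta_j]$.
Summing over the phrases,
\begin{equation}\label{zside}
Lc(y|z)\le\sum_jn_j\tilde a_j+O(\delta m)+o(m).
\end{equation}

Now consider a piece. Its values are $x$-admissible and lie in one class $W$, for
which $\ln P(W)\le\sum'n_j[h(\tau_j)-H_P(\tau_j)]$ by (M2) and (M3). Bounding its
conditional entropy by means of (X), we get
\[
{\sum}'n_j\eta_j\le\delta L+\max\Big\{\beta L,\;L+{\sum}'n_j[h(\tau_j)-H_P(\tau_j)]\Big\}.
\]
In either case $\sum'n_j\tilde b_j\le(1+\delta/\beta)L$. Summing over the pieces
and using (\ref{pieces}) and (\ref{zside}),
\begin{equation}\label{constraint}
\sum_jn_j(\tilde a_j-\tilde b_j)\ge-O(\delta m)-o(m).
\end{equation}

It remains to remove $\eta$. For fixed $\tau$, the function
$f(\eta)=H_Q-\eta-\lambda(\tilde a-\tilde b)$ is concave, so it is smallest at an
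endpoint of $[0,h(\tau)]$. At $\eta=h(\tau)$ it equals the expression minimized
in (\ref{E}). At $\eta=0$ it equals $(1-\lambda/(1-\beta))H_Q(\tau)$. This is
linear in $\tau$ and agrees with that expression at the extreme points of
$\mathcal T$. Thus $f\ge F(\lambda)$ everywhere. By (\ref{cost}) and
(\ref{constraint}),
\[
-\ln Q(B)\ge mF(\lambda)-O(\delta m)-o(m).
\]
Let $\delta\to0$ and maximize over $\lambda$. \hfill$\square$\medskip

The third point is a consequence of formula (\ref{E}).

\medskip\noindent\textbf{Theorem 3.} \emph{(a) $E(\beta)$ is nonincreasing,
$0<E(\beta)\le C$, and $E(\beta)<C$ when $\beta\ge1-\lambda_*$. In particular,
for $1/2\le\beta<1$ the overall exponent of cross-parsing is strictly below $C$
for every pair $P\ne Q$.}

\emph{(b) For every $\beta<1/2$ there is a pair whose overall exponent equals
$C$.}

\emph{(c) $E(\beta)\sim h_Q(1-\beta)^2$ as $\beta\to1$.}

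\medskip\noindent\emph{Proof.} (a) The difference $a-b$ is nondecreasing in
$\beta$, so $E$ is nonincreasing. Positivity then follows from (c). Since
$a\ge H_Q$ and $b\le H_P$, we have $F\le G$. So $E(\beta)=C$ requires
$F(\lambda_*)=C$, which is impossible when $\lambda_*\ge1-\beta$. Exchanging $P$
and $Q$ replaces $\lambda_*$ by $1-\lambda_*$, and one of the two is at least
$1/2$.

(b) Take memoryless binary sources with letter probabilities
$(\frac12+\epsilon,\frac12-\epsilon)$ and $(\frac12-\epsilon,\frac12+\epsilon)$.
Then $\lambda_*=1/2$, and by symmetry it suffices to show $F(1/2)\ge C$. If
$h(\tau)\ge\beta\max\{H_P,H_Q\}$, then $a=H_Q$ and $b=H_P$, and the expression in
(\ref{E}) is at least $G(1/2)=C$. For the other $\tau$, let $\epsilon\to0$. Then
$h\le\beta\ln2+o(1)$, and the expression is uniformly within $o(1)$ of
\[
\ln2-h-\frac12\Big(\frac{\ln2-h}{1-\beta}-\frac h\beta\Big).
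\]
This is affine in $h$. As $\beta<1/2$, it is positive at $h=0$ and at
$h=\beta\ln2$. Since $C\to0$, the claim holds for small $\epsilon$.

(c) Put $\xi=1-\beta$. Taking $\tau=\tau_Q$ gives
$F(\lambda)\le\lambda h_Q\xi/\beta$, and hence $E\le h_Q\xi^2/\beta$. Conversely,
take $\lambda=\mu\xi$ with $0<\mu<1$ fixed. If $a>H_Q$, then $a=D/\xi$, and the
expression in (\ref{E}) is at least $(1-\mu)D\ge(1-\mu)\xi/K$, which is much
larger than $\xi^2$. If $a=H_Q$, then $D\le K\xi$, so $\tau\to\tau_Q$ uniformly
as $\xi\to0$. Because $h_Q<H_P(\tau_Q)$, eventually $b=h/\beta$. The expression
then equals $(1-\lambda)D+\lambda h\xi/\beta\ge\mu\xi^2(h_Q-o(1))$. Let
$\mu\to1$. \hfill$\square$\medskip

Finally we treat proportional lengths, which include the case $m=N$ of
\cite{ZM}. The exponent is zero by Theorem~1, and the question is the true speed
of decay.

\medskip\noindent\textbf{Theorem 4.} \emph{Let $m/N$ stay between two positive
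constants, and put $\sigma=N\ln\ln N/\ln^2N$. There is $K$, depending on these
constants and on $P,Q$, such that for large $N$ the cross-parsing classifier
satisfies $e^{-K\sigma}\le p_N\le e^{-\sigma/K}$.}

\medskip\noindent\emph{Proof.} Put $I=I_Q(Y)$, so that $N/K\le I\le KN$. For a
word $x$ of any length define the random variable $u(x)$ by
\[
c(Y|x)=I/L+u(x)\,I\ln L/L^2 .
\]
Thus a count $I/(L-\rho\ln L+O(1))+O(N/L^2)$ with bounded $\rho$ corresponds to
$u=\rho+o(1)$. We continue $Y$ to an infinite sample when cutting it. For
$t\ge1$, let $W_t$ be the complete prefix-free set of words at which $I_Q$ first
reaches $t$. Its words have $t\le I_Q\le t+K$ and length between $t/K$ and $Kt$.

\emph{Step 1.} Let $V\sim Q$ be independent of $Y$, of length
$n\in[N/L^2,N]$, and fix $\gamma\in(0,1)$. We claim that, except with
probability $2\exp[-\gamma n\ln L/(KL^2)]$,
\begin{equation}\label{step1}
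u(V)\le\frac{\ln(N/n)}{\ln L}+\frac32+K\gamma+o(1),
\end{equation}
with $K$ independent of $\gamma$. Take $t=\ln n-\frac32\ln L$ and
$\mu=\gamma\ln L/L$. Part (c) of the Lemma applies to $W_t$, since
$nq\ge L^{3/2}/K$. So we may assume that the words of $W_t$ absent from $V$ have
probability less than $\mu$.

Read $Y$ in consecutive trials. A trial ends in failure as soon as the word read
is absent from $V$, and in success if it reaches $W_t$ without failing. Given the
past, a trial fails with probability at most $K\mu$. A successful trial is one
admissible word, and a failed trial is at most two. The first $m$ letters contain
at most $I/(t-K)\le M$ successes, where $M=\lceil KN/L\rceil$. By the binomial
tail bound, the first $2M$ trials include at most $4K\mu M<M$ failures, except
with probability $e^{-\mu M/K}$. These trials then cover the text, and
$c(Y|V)\le I/(t-K)+K\gamma\sigma+1$. This proves (\ref{step1}).

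\emph{Step 2.} For lower bounds on $c(Y|x)$, cut $Y$ into successive shortest
words $w_1,w_2,\dots$ that are not $x$-admissible. Let $w_\nu$ contain the $m$th
letter. Each earlier word contains a cut of any admissible parsing. Hence
\begin{equation}\label{step2}
c(Y|x)\ge\nu,\qquad I\le\sum_{i\le\nu}[I_Q(w_i)+K].
\end{equation}
For large $t$, the event $I_Q(w_i)>t+K$ implies that the word of $W_t$ starting
at the same place occurs in $x$. Therefore
\begin{equation}\label{tail}
\Pr\{I_Q(w_i)>t+K\mid\text{past}\}\le K\,Q(\text{words of $W_t$ occurring in $x$}).
\end{equation}
When $|x|=N$, the right side is at most $KNe^{-t}$.

\emph{Step 3: the upper bound.} Put $t_0=L-\frac74\ln L$. Let $U$ consist of the
words of $W_{t_0}$ with $P(w)\le N^{-\delta}Q(w)$, and $U'$ of the others. Then
$P(U)\le N^{-\delta}$. For a small fixed $\delta$, (\ref{perron}) gives
\[
Q(U')\le N^{\delta/2}\sum_{|w|\ge t_0/K}\sqrt{P(w)Q(w)}\le N^{-\delta}.
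\]
By part (b) of the Lemma, words of $U$ occur at fewer than $e^{t_0}$ positions of
$X$, except with probability $\exp(-NL^{-7/4}/K)$. Fix such a value $x$ of $X$,
and let $t=t_0+v$ with $v\ge0$. Among the words of $W_t$ occurring in $x$, those
with a prefix in $U$ have total probability at most $e^{-v}$. The others have
total probability at most $\min\{N^{-\delta},L^{7/4}e^{-v}\}\le e^{-v/2}$.

By (\ref{tail}), the conditional mean of $\exp[(I_Q(w_i)-t_0)/4]$ is therefore
bounded. So $\exp\sum_{i\le n}[I_Q(w_i)-t_0-K]/4$ is a supermartingale for a
suitable $K$. Except with probability $e^{-N/(4L)}$, we then have
$\sum_{i\le n}I_Q(w_i)\le n(t_0+K)+N/L$ for all $n$. By (\ref{step2}),
$u(X)\ge\frac74-o(1)$. Both exceptional probabilities are smaller than
$e^{-\sigma}$. On the other hand, (\ref{step1}) with $n=N$ and a small $\gamma$
gives $u(Z)\le\frac{13}8$, except with probability $2e^{-\gamma\sigma/K}$. Hence
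$p_N\le e^{-\sigma/K}$.

\emph{Step 4: the lower bound.} Apply (\ref{step1}) with
$n=\lceil N/L^2\rceil$ and a small $\gamma$. It yields a fixed word $x_0$ of
length $n$ with $\Pr\{u(x_0)\le4\}\ge3/4$. The text $X$ begins with $x_0$ with
probability $e^{-O(n)}=e^{-o(\sigma)}$, and then $u(X)\le u(x_0)$.

Let $0,1$ be two letters and $\Gamma$ a large constant. Choose $j$ so that the
word $\omega=0^j1$ has
\[
\Gamma\ln L/L^2\le Q(\omega)\le K\Gamma\ln L/L^2 .
\]
Then $|\omega|=O(\ln L)$. By part (a) of the Lemma, $Z$ avoids $\omega$ with
probability at least $e^{-K\Gamma\sigma}$. Fix such a value $z$ and cut $Y$ as in
Step~2.

All words of length $n_0=\lfloor L/(2K)\rfloor$ have $I_Q\le L/2$. Distinct
occurrences of $\omega$ cannot overlap. So by Bonferroni's inequality and (M2),
$\omega$ occurs in a sample of length $n_0$ with probability at least
\[
(n_0-|\omega|)Q(\omega)-Kn_0^2Q(\omega)^2\ge n_0Q(\omega)/2 .
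\]
Hence, given the past, $I_Q(w_i)\le L/2$ with probability at least
$\Gamma\ln L/(KL)$. Together with (\ref{tail}), this bounds the conditional mean
of $I_Q(w_i)$ by $L+K-\Gamma\ln L/K$, and its conditional second moment by
$KL^2$. For large $\Gamma$ the mean is at most $L-6\ln L$. By the $L^2$ maximal
inequality for martingales, with probability $1-o(1)$ uniformly in $z$,
\[
\sum_{i\le n'}I_Q(w_i)\le n'(L-6\ln L)+N^{2/3}\qquad\text{for all }n'\le m .
\]
By (\ref{step2}), $u(z)\ge6-o(1)$. Thus, given the two events for $X$ and $Z$, we
have $u(X)<u(Z)$ with probability at least $1/2$. Hence
$p_N\ge e^{-K\Gamma\sigma-o(\sigma)}$. \hfill$\square$\medskip

In summary, the advantage of Markov chains claimed in \cite{KT1,KT2} is a theorem
in this model. Counting transitions attains the optimal exponent as soon as
$N/m\to\infty$. Cross-parsing, on the scale of powers, needs $N$ larger than
$m^2$ to do the same. No code of LZ77 type has a positive exponent when $m$ and
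$N$ are comparable.

P.S. The scope of these results should be stated plainly. The sources are Markov
chains with positive transitions, and the Markov chain classifier is given a
bound on their order. Nothing is claimed about particular corpora. Theorem~1
concerns unbounded windows and does not cover LZ78. A score that sees only a
fixed window of the training text, as gzip essentially does, is not copying, but
it ties with probability bounded away from zero. Theorems~2--4 concern
cross-parsing only, and we have not determined the constant in Theorem~4.

\end{document}
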